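\documentclass[3p]{elsarticle}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\OP}{O_{\mathrm P}(1)}

\begin{document}

\begin{frontmatter}

\title{Collapse of nearest-neighbor distance statistics for 2D dissipative maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It has been proposed that trajectories on planar strange attractors have nearest-neighbor distance distributions (NNDDs) lying between the Poisson and Wigner distributions, and that for the Ikeda map the distribution is semi-Poisson. In this article, the limit of long trajectories is treated rigorously, without assuming uniform hyperbolicity or a rate of mixing. For every smooth area-contracting diffeomorphism of the plane and almost every bounded chaotic trajectory, it is proved that the semi-Poisson distribution is not a limit under any scaling or along any subsequence. Unless the natural measure satisfies a cohomological equation, the mean-scaled NNDD collapses to a point mass at zero. For the Ikeda map, this exception is ruled out for all but countably many values of the input amplitude. Under a moment condition, the distances are shown to be asymptotically lognormal.
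\end{abstract}

\begin{keyword}
2D dissipative maps \sep nearest-neighbor distances \sep semi-Poisson distribution \sep SRB measures \sep Young towers \sep Ikeda map
\end{keyword}

\end{frontmatter}

\section{Introduction}

A long trajectory of a two-dimensional (2D) chaotic map is a planar point pattern, and one of its simplest descriptors is the nearest-neighbor distance distribution (NNDD). When the points fill a region uniformly, the mean-scaled NNDD is well described by the Wigner distribution \cite{SakhrW}. For random points on self-similar sets, the Brody distribution has been put forward \cite{SN}. In Ref.~\cite{Sakhr}, Sakhr conjectured that the NNDD on a planar strange attractor is intermediate between the Poisson and Wigner distributions. For a computed trajectory of the Ikeda map of length $10^6$, he found close agreement with the semi-Poisson density $4S\exp(-2S)$.

Earlier work suggests that such a fit need not persist. Badii and Politi \cite{BP} observed that different moments of the distance scale with different exponents on a non-uniform attractor. The closest precedent for the present results is due to Cutler and Dawson \cite{CD}. For independent samples from a family of fractal distributions, they proved that the logarithm of the minimum distance is asymptotically Gaussian, apart from exceptional cases. Gaussian fluctuations of the logarithmic mass of small discs are known in uniformly hyperbolic settings \cite{LS}, and the alternative between a cohomological equation and unbounded fluctuations is familiar from conformal dynamics \cite{PUZ}. Poisson laws for visits to discs \cite{CC,HW} and recent results on close pairs along one orbit \cite{BT,Sp} require quantitative mixing. They cannot be applied to the standard Ikeda map, for which no such estimate is available.

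The theorems below require no mixing estimate. They concern the empirical NNDD of a single exact trajectory as its length tends to infinity.

\section{Rationale and Theorems}

Let $f$ be a $C^\infty$ diffeomorphism of $\mathbb R^2$, and let $x_i=f^i(x_0)$. For a trajectory of length $N$, put
\[
R_i=\min_{0\le j<N,\ j\ne i}|x_i-x_j|,\qquad S_i=R_i/\bar R,
\]
where $\bar R$ is the mean of $R_0,\dots,R_{N-1}$. The fraction of indices $i<N$ having a given property is denoted by $P_N(\cdot)$.

Let $\mu$ be a compactly supported ergodic Sinai--Ruelle--Bowen (SRB) measure with Lyapunov exponents $\lambda_u>0>\lambda_s$. Put $d=\lambda_u/|\lambda_s|\in(0,1]$, so that $\Delta=1+d$ is the dimension of $\mu$ \cite{Y82}. Write $m(x,r)=\mu(\BB(x,r))$, where $\BB(x,r)$ is the closed disc of radius $r$ about $x$.

Heuristically, $R_i$ is the radius at which $Nm(x_i,r)\approx1$. The measure is smooth along unstable curves, so $m(x,r)$ is about $r$ times the mass of an unstable strip of width $r$. Both the width and the mass of the strip are products of multipliers along the past of $x$. Hence $\log(r^\Delta/m(x,r))$ should behave like a sum, over about $\log(1/r)$ iterates, of the mean-zero function
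\[
\psi=\log\|Df|_{E^u}\|+d\log\|Df|_{E^s}\| .
\]
If these sums spread out, the distances have no common scale. Accordingly, $\mu$ is called \emph{rigid} if $\psi=\xi-\xi\circ f$ almost everywhere for some measurable $\xi$.

For a set $\Omega$, let $W^s(\Omega)$ consist of the points whose trajectories approach that of a point of $\Omega$ exponentially fast.

\begin{theorem}\label{main}
There is an invariant set $\Omega$ with $\mu(\Omega)=1$ such that the following holds for every $x_0\in W^s(\Omega)$ as $N\to\infty$.
\begin{enumerate}
\item[(a)] If $\mu$ is not rigid, then for every $K>1$,
\begin{equation}\label{spread}
\sup_{r>0}P_N(r<R_i\le Kr)\to0 .
\end{equation}
In particular, $P_N(S_i>s)\to0$ for every $s>0$.
\item[(b)] If $\mu$ is rigid, the empirical distributions of $\log(N^{1/\Delta}R_i)$ are tight, and for some $c>0$,
\begin{equation}\label{small}
\liminf_{N\to\infty}P_N(R_i\le sN^{-1/\Delta})\ge cs^\Delta\qquad(0<s\le1).
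\end{equation}
In this case $f$ has infinitely many saddle periodic orbits whose exponents have the same ratio $\lambda_u/|\lambda_s|=d$.
\item[(c)] If $\mu$ is not rigid and the tower of Section~\ref{tower} has square-integrable return time, the empirical distribution of $(\log R_i+\Delta^{-1}\log N)/\sqrt{\log N}$ converges to a centered Gaussian with variance $\sigma^2>0$.
\end{enumerate}
\end{theorem}

A trajectory is called \emph{chaotic} if $\limsup_n n^{-1}\log\|Df^n(x_0)\|>0$. The next statement does not presuppose an invariant measure.

\begin{theorem}\label{nosp}
Suppose that $|\det Df|<1$ everywhere. Lebesgue-almost every $x_0$ with a bounded chaotic trajectory satisfies the conclusions of Theorem~\ref{main} for some $\mu$ with $\Delta<2$. For such $x_0$, there are no scales $\rho_N>0$ and no subsequence along which the empirical distribution of $R_i/\rho_N$ converges to a probability law whose distribution function is $O(s^2)$ as $s\to0$. This excludes both the semi-Poisson and the Wigner distribution.
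\end{theorem}

\section{Proofs}

The symbols $\lesssim$, $\asymp$, $O(\cdot)$ and $c$ refer to constants that depend only on the system and its tower. A family of random variables $X_t$ is $\OP$ if $\lim_{M\to\infty}\limsup_{t\to\infty}\mathrm{Prob}(|X_t|>M)=0$.

\subsection{The tower}\label{tower}

After a modification outside a large disc, $f$ extends to the sphere. Climenhaga, Luzzatto and Pesin \cite{CLP} proved that every hyperbolic ergodic SRB measure of a surface diffeomorphism lifts to a \emph{first-return} Young tower. This provides an integer $q\ge1$ and a set $\Gamma$ of positive measure, contained in a Pesin regular set, with the following structure.

For $x,y\in\Gamma$, the local stable curve $V^s_x$ meets the local unstable curve $V^u_y$ in exactly one point, which lies in $\Gamma$. Let $\tau$ be the first return time to $\Gamma$ among the multiples of $q$, let $F=f^\tau$, and let $\nu=\mu|_\Gamma/\mu(\Gamma)$. Up to null sets, $F$ is the full two-sided shift on a countable alphabet. The letters of $x$ are denoted by $\omega_k$, and $\tau$ depends only on $\omega_0$. The points with the same future $(\omega_k)_{k\ge0}$ as $x$ form $\Gamma\cap V^s_x$, and those with the same past form $\Gamma\cap V_x^u$. Moreover,
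\begin{equation}\label{kac}
\bar\tau=\int\tau\,d\nu<\infty,\qquad \mu=\bar\tau^{-1}\sum_{h\ge0}f^h_*\big(\nu|_{\{\tau>h\}}\big).
\end{equation}

For a word $w$, let $[w]$ be the cylinder on which $\omega_0\cdots\omega_{|w|-1}=w$, and let $\tau(w)$ be its total return time. Put $\alpha=-\log\|DF|_{E^s}\|$ and $\beta=\log\|DF|_{E^u}\|$, and let $\alpha_n,\beta_n,\tau_n$ denote Birkhoff sums under $F$. The usual estimates for Pesin sets \cite{BaPe} and Young towers \cite{Y98,AD} give the following, for some $\theta<1$.
\begin{enumerate}
\item[(T1)] The curves $V^s_x$ and $V_x^u$ have bounded length, extend a fixed distance on both sides of $x$, and are graphs tangent to two fixed disjoint cones. If $x$ and $y$ share their letters for $|k|\le n$, then $|f^hx-f^hy|\lesssim\theta^n$ for $0\le h<\tau(x)$.
\item[(T2)] The conditional measures of $\nu$ on unstable curves have uniformly bounded densities with respect to length. For all words $u,z,v$, possibly empty,
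\begin{equation}\label{gibbs}
\frac{\nu[uzv]}{\nu[zv]}=\frac{\nu[uz]}{\nu[z]}\,e^{O(\theta^{|z|})}.
\end{equation}
In particular, $\nu$ is comparable to the product of its past and future marginals. Past and future events separated by $n$ letters are independent up to a factor $1+O(\theta^n)$.
\item[(T3)] One has $|\alpha|+|\beta|\lesssim\tau$, and $\alpha,\beta$ vary by $O(\theta^n)$ among points sharing their letters for $|k|\le n$. If $x\in[w]$ and $n=|w|$, then $\nu[w]\asymp e^{-\beta_n(x)}$ and $\alpha_n(x)\ge c\tau(w)-O(1)$. The map $f^{\tau(w)}$ multiplies the length of each subarc of $V^s_x$ by a factor $\asymp e^{-\alpha_n(x)}$.
\end{enumerate}

Define $a(w)=\sup_{[w]}\alpha_{|w|}$ and $b(w)=-\log\nu[w]$, with $a=b=0$ for the empty word. On $[w]$, these differ from $\alpha_{|w|}$ and $\beta_{|w|}$ by $O(1)$. Thus
\begin{equation}\label{quasi}
a(uv)=a(u)+a(v)+O(1),\quad b(uv)=b(u)+b(v)+O(1),\quad b(w)\lesssim|a(w)|+1 .
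\end{equation}

\subsection{The mass of a small disc}

For $x\in\Gamma$ and $t>0$, read the past backwards and stop at the first $n=n_t(x)$ for which $w_t=\omega_{-n}\cdots\omega_{-1}$ satisfies $a(w_t)\ge t$. Put
\[
\pi_t(x)=F^{-n_t}x,\qquad Y_t=b(w_t),\qquad L_t(x)=-\log m(x,e^{-t}).
\]

\begin{lemma}\label{renew}
If $\xi$ is measurable and finite almost everywhere, then $\xi\circ\pi_t=\OP$ under $\nu$. Also, $a(w_t)=t+\OP$.
\end{lemma}

\begin{proof}
By invariance, $\nu(\pi_t\in E)=\int_E\#\{n:n_t(F^ny)=n\}\,d\nu(y)$. If $n_t(F^ny)=n$, the word formed by the first $n$ letters of $y$ has $a$-value in $[t,t+O(\tau(y))]$. By (T3) and Eq.~\eqref{quasi}, only $O(\tau(y))$ values of $n$ qualify. Hence $\nu(\pi_t\in E)\lesssim\int_E\tau\,d\nu$ uniformly in $t$, which proves the first claim. The second follows from $0\le a(w_t)-t\lesssim\tau\circ\pi_t$.
\end{proof}

For any probability measure $\kappa$ on the plane and any $K\ge1$, summation over a grid of mesh $r/2$ gives
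\begin{equation}\label{doubling}
\int\frac{\kappa(\BB(x,Kr))}{\kappa(\BB(x,r))}\,d\kappa(x)\lesssim K^2 .
\end{equation}
Multiplying the radius by a constant therefore changes the logarithm of the mass by $\OP$. Since $f$ preserves $\mu$ and is locally bi-Lipschitz, it also follows that $L_t\circ f=L_t+\OP$ under $\mu$.

\begin{lemma}\label{ball}
Under $\nu$, one has $L_t=t+Y_t+\OP$.
\end{lemma}

\begin{proof}
By the Besicovitch density theorem, $\mu$ may be replaced by $\nu$ in $L_t$. Put $r=e^{-t}$. The sets $\Gamma_w=\{w_t=w\}=F^{|w|}[w]$, for the possible values $w$ of $w_t$, partition $\Gamma$, and $\nu(\Gamma_w)=\nu[w]$.

By (T3), $\Gamma_w$ lies within $O(r)$ of one unstable curve. It therefore meets $O(1/r)$ squares $Q$ of a grid of mesh $r/2$. The cells $\Gamma_w\cap Q$ of mass less than $\delta r\nu[w]$ have total mass $O(\delta)$, summed over all $w$. Outside these cells, $\nu(\BB(x,r))\ge\delta re^{-Y_t}$.

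For the opposite bound, let $\mu^s_y$ be the leafwise measures of $\mu$ on stable manifolds \cite{LY}. They are locally finite, and $f$ permutes them up to constant factors. Their normalized restrictions to $\Gamma\cap V^s_y$ are the conditional measures $\nu_y^s$ of $\nu$. Thus
\[
\xi(y)=\mu^s_y(V^s_y)/\mu^s_y(\Gamma\cap V^s_y)
\]
is finite almost everywhere. Take $y=\pi_t(x)$ and $w=w_t(x)$. The curve $f^{\tau(w)}V^s_y$ contains the stable arc $I$ of radius $ce^{-a(w)}$ about $x$, while $f^{\tau(w)}(\Gamma\cap V^s_y)=\Gamma_w\cap V^s_x$. Consequently,
\[
\nu^s_x(I)\le\xi(y)\,\nu_x^s(\Gamma_w)\lesssim\xi(y)\,\nu[w].
\]
Let $\rho$ be a sufficiently small fixed multiple of $e^{-a(w)}$. By (T1), every unstable curve of $\Gamma$ that meets $\BB(x,\rho)$ crosses $I$. By (T2), these curves carry total mass $\lesssim\nu^s_x(I)$, and each gives the disc conditional mass $\lesssim\rho$. Hence $\nu(\BB(x,\rho))\lesssim\xi(y)\,re^{-Y_t}$. Lemma~\ref{renew} shows that $\xi(y)$ and $\log(r/\rho)$ are $\OP$, and Eq.~\eqref{doubling} completes the proof.
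\end{proof}

Only $\bar\tau<\infty$ is known, so a central limit theorem is unavailable. It is replaced by a switching argument, which adapts Erd\H{o}s's use of Sperner's theorem in the Littlewood--Offord problem \cite{Erdos}.

\begin{lemma}\label{switch}
If $\mu$ is rigid, then $Y_t=dt+\OP$, and infinitely many saddle orbits have exponent ratio $d$. Otherwise, $\sup_y\nu(|Y_t-y|\le K)\to0$ as $t\to\infty$, for every $K$.
\end{lemma}

\begin{proof}
The function $\Psi=\beta-d\alpha$ is the sum of $\psi$ over one return. By Lemma~\ref{renew},
\begin{equation}\label{sum}
Y_t-dt=\sum_{k=1}^{n_t}\Psi\circ F^{-k}+\OP .
\end{equation}
If $\mu$ is rigid, the sum equals $\xi\circ\pi_t-\xi$, so $Y_t=dt+\OP$.

For a nonempty word $w$, put $\bar a(w)=\lim a(w^k)/k>0$ and $\bar b(w)=\lim b(w^k)/k$. These differ from $a(w)$ and $b(w)$ by $O(1)$. The cylinders $F^{k|w|}[w^{2k}]$ shrink to a saddle periodic point, whose multipliers have moduli $e^{-\bar a(w)}$ and $e^{\bar b(w)}$. Such points are dense in the support of the non-atomic measure $\nu$, so infinitely many orbits arise.

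\emph{Case 1: the ratio $\bar b/\bar a$ is the same for all words.} By the ergodic theorem, the ratio is $d$. Hence $b-da$ is bounded, and so are the Birkhoff sums of $\Psi$. Let $\xi(x)$ be the upper limit of $\sum_{j<n}\psi(f^jx)$ along the times $n$ with $f^nx\in\Gamma$. Considering each residue class modulo $q$ shows that $\xi$ is finite almost everywhere. Since $\xi=\psi+\xi\circ f$, the measure is rigid.

\emph{Case 2: $\bar b(u)/\bar a(u)>\bar b(v)/\bar a(v)$ for two words $u,v$.} It suffices to prove the last assertion of the lemma, since that assertion is incompatible with rigidity. By Lemma~\ref{renew}, it is enough to show, for each $K\ge1$, that
\[
E=\{|Y_t-y|\le K,\ a(w_t)\le t+K\}
\]
has measure tending to zero uniformly in $y$.

Take high powers of $u$ and $v$ with nearly equal $a$-values, and append two different letters. For any prescribed $\Lambda$, this gives words $U,V$ with different last letters and
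\[
a(U)-a(V)=O(1),\qquad b(U)-b(V)\ge\Lambda .
\]
The implied constant does not depend on $\Lambda$, which is chosen to be a large multiple of $K$.

Read the past backwards and cut it into blocks. A block ends as soon as it equals $U$ or $V$, or is a suffix of neither. Exchanging a block $U$ with $V$ leaves all other blocks intact. Fix integers $J$ and $g$. The \emph{sites} are the first $J$ blocks that equal $U$ or $V$ and whose position in the sequence of blocks is divisible by $g+1$. They exist almost surely by (T2). The past then ends with
\[
z_JX_Jz_{J-1}\cdots z_1X_1z_0,\qquad X_j\in\{U,V\},\quad|z_j|\ge g .
\]
Here $z_J$ consists of a fixed number of blocks, chosen larger than $g$ and than the deterministic bound on $n_t$ given by (T3). Given $z_0,\dots,z_J$, all $2^J$ choices of the $X_j$ are possible, and each determines $w_t$. By Eq.~\eqref{gibbs}, the probability of the displayed word is
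\[
\nu[z_0]\,e^{O(J\theta^g)}\prod_{j=1}^J\frac{\nu[z_jX_jz_{j-1}]}{\nu[z_{j-1}]} .
\]
For $g$ large, the conditional law of $(X_j)$ is thus at most twice a product measure. In this product measure, each $X_j$ takes each value with probability at least some $\delta>0$ depending only on $U,V$.

With probability tending to one as $t\to\infty$, the $z_j$ are such that $w_t$ extends beyond the last site for all $2^J$ choices. For such $z_j$, the choices lying in $E$ form an antichain. To see this, suppose that two of them differ by changing $V$ to $U$ at $j\ge1$ sites. Write their stopping words as $sp$ and $s'p'$, where $p,p'$ reach through the last site and $s,s'$ are suffixes of $z_J$. By Eq.~\eqref{quasi},
\[
a(p')-a(p)=O(j),\qquad b(p')-b(p)\ge j\Lambda-O(j).
\]
Both stopping words have $a$-value in $[t,t+K]$, so $a(s')-a(s)=O(j+K)$. One of $s,s'$ extends the other, so Eq.~\eqref{quasi} also gives $b(s')-b(s)=O(j+K)$. Therefore
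\[
2K\ge b(s'p')-b(sp)\ge j\Lambda-O(j+K),
\]
contrary to the choice of $\Lambda$.

To sample the product measure, first declare each coordinate to be a fair coin with probability $2\delta$. Conditionally on the set of $h$ fair coordinates and on the values of the others, Sperner's theorem bounds the probability of an antichain by $(h+1)^{-1/2}$. The expectation of this bound is at most $(2\delta J)^{-1/2}$. Hence $\limsup_t\sup_y\nu(E)\le2(2\delta J)^{-1/2}$, and $J$ is arbitrary.
\end{proof}

Truncating the sum in Eq.~\eqref{kac} and using $L_t\circ f=L_t+\OP$ transfers these results from $\nu$ to $\mu$. Under $\mu$, therefore, $L_t\ge t-\OP$, and
\begin{subequations}
\begin{align}
L_t&=\Delta t+\OP&&\text{if $\mu$ is rigid},\label{rig}\\
\sup_y\mu(|L_t-y|\le K)&\to0\quad\text{for every }K&&\text{otherwise}.\label{nonrig}
\end{align}
\end{subequations}

\subsection{From masses to distances}

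Let $x_0\in\Gamma$, and put $\ell=\lceil\log^2N\rceil$ and $\varepsilon=N^{-10}$. Define $k(i)$ by $\tau_{k(i)}\le i<\tau_{k(i)+1}$, and put $n=k(N)$. Almost surely, $n\bar\tau/N\to1$.

Choose one point in each cylinder with coordinates $-\ell,\dots,\ell$, and let $\hat y_k$ be the chosen point in the cylinder containing $F^kx_0$. Put $\hat x_i=f^{\,i-\tau_k}\hat y_k$ with $k=k(i)$. By (T1), $|\hat x_i-x_i|<\varepsilon/2$ for large $N$.

A sequence of planar Borel sets $V_k$ is called \emph{predictable} if $V_k$ is determined by the letters $\omega_j$ with $-\ell\le j<k-2\ell$. Let $V^+$ be the open $\varepsilon$-neighborhood of $V$, and let $V^-$ be the complement of $(V^c)^+$.

\begin{lemma}\label{sample}
Suppose that at most $N$ predictable sequences are specified for each $N$. For $\nu$-almost every $x_0$, uniformly over these sequences,
\[
\frac1n\sum_{k<n}\mu(V_k^-)-o(1)\le P_N\big(x_i\in V_{k(i)}\big)\le\frac1n\sum_{k<n}\mu(V_k^+)+o(1).
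\]
\end{lemma}

\begin{proof}
By taking complements, it suffices to prove the upper bound. Let $Z_k$ count the $h<\min\{\tau(F^kx_0),\ell\}$ for which $\operatorname{dist}(f^h\hat y_k,V_k)<\varepsilon/2$. By (T1), (T2) and Eq.~\eqref{kac}, the conditional expectation of $Z_k$, given the letters before $k-2\ell$, is at most $\bar\tau\mu(V_k^+)+O(\theta^\ell)$.

Within each residue class of $k$ modulo $4\ell$, the conditionally centered $Z_k$ are martingale differences bounded by $\ell$. By Azuma's inequality, all partial sums up to $N$ of the centered variables are at most $N^{3/4}$, except with probability $O(N\ell\exp(-cN^{1/2}\ell^{-4}))$. This remains summable after multiplication by $N$, so the Borel--Cantelli lemma applies. Since $\tau$ is integrable, only $o(N)$ indices have $i-\tau_{k(i)}\ge\ell$ or $\tau_n\le i<N$.
\end{proof}

The next proof repeatedly uses the fact that a point of a finite planar set is a nearest neighbor of at most six others. Indeed, any two such points subtend an angle of at least $60^\circ$ at it.

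\begin{lemma}\label{compare}
There is an invariant set $\Omega$ of full measure such that, for $x_0\in W^s(\Omega)$ and each integer $M\ge1$, uniformly in $N^{-2}\le r\le N^{-1/3}$,
\begin{subequations}
\begin{align}
P_N(R_i>r)&\le\mu\{Nm(\cdot,r/16)\le M\}+1/M+o(1),\label{up}\\
P_N(R_i\le r)&\le\mu\{Nm(\cdot,16r)\ge1/M\}+7/M+o(1).\label{low}
\end{align}
\end{subequations}
\end{lemma}

\begin{proof}
First take a $\nu$-typical $x_0$ and a dyadic $r\in[N^{-2}/4,\,4N^{-1/3}]$. For these $O(\log N)$ radii, the bounds will be proved with $4$ in place of $16$.

The discs $\BB(x_i,r/2)$ with $R_i>r$ are disjoint, so at most $N/M$ of them have mass greater than $M/N$. Lemma~\ref{sample}, applied to the set $\{Nm(\cdot,r/2)\le M\}$, bounds the number of the others. This gives Eq.~\eqref{up}.

For Eq.~\eqref{low}, Lemma~\ref{sample} bounds the fraction of indices with $Nm(x_i,3r)\ge1/M$ by $\mu\{Nm(\cdot,4r)\ge1/M\}+o(1)$. Consider any other index $i$ with $R_i\le r$, and let $x_j$ be a nearest neighbor of $x_i$. Both points satisfy $Nm(\cdot,2r)<1/M$.

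Suppose first that $|k(i)-k(j)|>3\ell$. Let $V_k$ be the union of the discs $\BB(\hat x_l,5r/4)$ over all $l<N$ with $k(l)<k-3\ell$ and $Nm(\hat x_l,3r/2)<1/M$. This sequence is predictable, and $\mu(V_k^+)\le1/M$. The later of $i,j$, say $j'$, satisfies $x_{j'}\in V_{k(j')}$. By Lemma~\ref{sample}, there are at most $N/M+o(N)$ such indices $j'$. Each accounts for at most seven values of $i$.

Suppose next that $|k(i)-k(j)|\le3\ell$. The sum of $\tau$ over a window of $6\ell+1$ returns has average $O(\ell)$ along the trajectory. It therefore exceeds $\ell^2$ for a fraction $O(1/\ell)$ of the windows. Since $\tau$ is integrable, it follows that $|i-j|\le\ell^2$ for all but $o(N)$ of the indices $i$ under consideration.

Such short returns are rare. For an ergodic measure, the exponential growth rate of return times to Bowen balls tends to the entropy as their radius tends to zero \cite{Var}. Here the entropy is $\lambda_u>0$ and $f$ is Lipschitz on the support of $\mu$. Thus almost every $x$ needs at least $\rho^{-c}$ iterates to return to $\BB(x,\rho)$, for all small $\rho$. Let $E_\delta$ be the set of points that return within $\log^5(1/\rho)$ iterates for some $\rho<\delta$. Then $\mu(E_\delta)\to0$ as $\delta\to0$. For large $N$, the earlier of $x_i,x_j$ lies in $E_\delta$. By the ergodic theorem, this accounts for at most $7\mu(E_\delta)N+o(N)$ indices $i$, which proves Eq.~\eqref{low}.

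Finally, let $\Omega$ be the union of the full orbits of these typical points. After a fixed shift of time, a trajectory starting in $W^s(\Omega)$ agrees with a typical one to within $\varepsilon$, except at $O(\sqrt N)$ indices. These exceptional points are nearest neighbors of $O(\sqrt N)$ others. All remaining distances $R_i$ change by at most $2\varepsilon$. (A similar passage to tracking orbits appears in Ref.~\cite{Sp}.) Rounding $r$ to a dyadic value completes the proof.
\end{proof}

\subsection{Completion of the proofs}

\begin{proof}[Proof of Theorem~\ref{main}]
(a) The trajectory is bounded, so a packing argument gives $P_N(R_i>N^{-1/3})\to0$. Equation~\eqref{low} and $L_t\ge t-\OP$ give $P_N(R_i\le N^{-2})\to0$. It remains to consider $r<r'\le Kr$ between these two scales. Adding Eq.~\eqref{up} at $r$ to Eq.~\eqref{low} at $r'$ and subtracting $1$ gives
\[
P_N(r<R_i\le r')\le\mu\big\{Nm(\cdot,r/16)\le M,\ Nm(\cdot,16Kr)\ge1/M\big\}+8/M+o(1).
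\]
By Eqs.~\eqref{doubling} and \eqref{nonrig}, the first term tends to zero uniformly in $r$. Letting $M\to\infty$ proves Eq.~\eqref{spread}. Since the $S_i$ have mean one,
\[
P_N(S_i>s)\le P_N(s\bar R<R_i\le M\bar R)+1/M,
\]
which proves the second assertion.

(b) Tightness follows from Eq.~\eqref{rig} and Lemma~\ref{compare}. The saddle orbits are supplied by Lemma~\ref{switch}. For Eq.~\eqref{small}, take a $\nu$-typical $x_0$ and a rational $s$, and put $r=sN^{-1/\Delta}$.

By tightness, there is $s_0>0$ such that, for large $N$, at most $N/10$ indices have $R_i\le s_0N^{-1/\Delta}$. By Eq.~\eqref{rig} and Lemma~\ref{sample}, there is $K$, independent of $s$, such that at most $N/10$ indices have $m(x_i,r/4)<r^\Delta/K$ for large $N$. If $s<s_0$, the discs $\BB(x_i,r/4)$ about the remaining points with $i<N/2$ are disjoint. Their total mass is at least $s^\Delta/(4K)$.

Let $V_k$ be the union of the discs $\BB(\hat x_l,r/2)$ with $l<N$ and $k(l)<k-3\ell$. This sequence is predictable, and $\mu(V_k^-)\ge s^\Delta/(4K)$ for $k\ge3n/4$ and large $N$. Lemma~\ref{sample} gives
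\[
P_N(R_i\le r)\ge s^\Delta/(16K)-o(1).
\]
After reducing the constant, the bound extends to all $s\le1$ by monotonicity, and to $W^s(\Omega)$ as in Lemma~\ref{compare}.

(c) Now $\Psi\in L^2(\nu)$ has mean zero. By (T2) and (T3), its covariances decay exponentially, so its Birkhoff sums have variance $nv^2+O(1)$ for some $v\ge0$. If $v=0$, these sums are bounded in $L^2$ and $\Psi$ is a coboundary. Equation~\eqref{sum} would then make $Y_t-dt$ tight, contrary to Lemma~\ref{switch}. Hence $v>0$.

The functional central limit theorem holds for square-integrable functions of an exponentially $\phi$-mixing sequence that are exponentially well approximated by functions of finitely many coordinates \cite[Section~21]{Bill}. Apply it to the reversed sequence of letters. Since $n_t/t\to1/(\bar\tau|\lambda_s|)$ almost surely, Eq.~\eqref{sum} and Lemma~\ref{ball} give
\[
(L_t-\Delta t)/\sqrt t\ \Longrightarrow\ \mathcal N\big(0,\,v^2/(\bar\tau|\lambda_s|)\big)\qquad\text{under }\nu .
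\]
The left side changes by $o(1)$ in probability under composition with $f$. For such families over an ergodic map, the limit law is the same under all absolutely continuous probability measures \cite{Zw}. It therefore holds under $\mu$. Substituting $r=N^{-1/\Delta}\exp(z\sqrt{\log N})$ in Lemma~\ref{compare} and letting $M\to\infty$ proves (c), with $\sigma^2=v^2/(\bar\tau|\lambda_s|\Delta^3)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{nosp}]
Burguet \cite[Section~6]{Bur} proved the following for any $C^\infty$ diffeomorphism of a closed surface. There are countably many ergodic SRB measures such that almost every chaotic point lies in $W^s(\Omega)$, whenever $\Omega$ is an invariant subset of the union of their basins with full measure for each of them.

Consider the trajectories confined to a given disc, and extend $f$ from a larger disc to the sphere. The SRB measures that describe these trajectories are supported in the given disc. They satisfy $\lambda_u+\lambda_s<0$, so $\Delta<2$. Using the sets of Theorem~\ref{main} to form $\Omega$, and exhausting the plane by discs, proves the first assertion.

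Suppose that $R_i/\rho_N$ has a subsequential limit with distribution function $H(s)=O(s^2)$. In case (a), this contradicts Eq.~\eqref{spread}. In case (b), tightness forces $\rho_NN^{1/\Delta}$ to stay bounded away from $0$ and $\infty$ along the subsequence. Equation~\eqref{small} then gives $\liminf_{s\to0}H(s)/s^\Delta>0$, which is impossible because $\Delta<2$.
\end{proof}

\section{Example}

In complex notation, the Ikeda map of Ref.~\cite{Sakhr} is
\begin{equation}\label{ikeda}
f(\zeta)=A+B\zeta e^{\mathrm i\phi},\qquad\phi=C-\frac{D}{1+|\zeta|^2},
\end{equation}
with real parameters and $0<B<1$. It is a smooth diffeomorphism with Jacobian $B^2$, and every forward trajectory is bounded. Theorem~\ref{nosp} therefore applies at all parameter values, including the standard ones $(A,B,C,D)=(1,0.9,0.4,6)$. For this family, the rigid case can also be eliminated outside a countable set.

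\begin{theorem}\label{ik}
Fix $B\in(0,1)$ and $C,D\in\mathbb R$. For all but countably many $A$, no ergodic SRB measure of map \eqref{ikeda} is rigid. For these $A$, Lebesgue-almost every chaotic trajectory satisfies Eq.~\eqref{spread}, and its mean-scaled NNDD converges to the point mass at zero.
\end{theorem}

\begin{proof}
Assume $D\ne0$, since otherwise $f$ is a contraction. Every saddle orbit has $\lambda_u+\lambda_s=2\log B$, so its exponent ratio determines $\lambda_u$. By Theorems~\ref{main} and \ref{nosp}, it suffices to show that, for all but countably many $A$, each value of $\lambda_u$ is shared by only finitely many saddle orbits.

As $A$ varies, the saddle orbits are covered by countably many analytic arcs. On the common parameter interval of two arcs, the exponents agree either identically or on a countable set. Discard these countable sets and $A=0$. At a remaining value $A_0$, two saddle orbits $P,Q$ with equal exponents continue to have equal exponents nearby. Let their periods be $n,n'$.

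Regard their points $\zeta_j$, their phases $\phi_j$, and $e_j=e^{\mathrm i\phi_j}$ as germs of analytic functions of $A$ at $A_0$. Let $\mathcal K$ be the field generated over $\mathbb C$ by the $e_j$. Solving $\zeta_{j+1}=A+Be_j\zeta_j$ around each cycle shows that $\zeta_j/A\in\mathcal K$, because $B<1$ and $|e_j|=1$ for real $A$. The same holds for $\bar\zeta_j/A$. Thus $|\zeta_j|^2=A^2\rho_j$ with $\rho_j\in\mathcal K$, and $\phi_j\in\mathcal K(A)$.

The key point is that $A$ is transcendental over $\mathcal K$. Let $h$ be the dimension of the rational span of the $\phi_j$ modulo constants. Then $\mathcal K$ has transcendence degree at most $h$ over $\mathbb C$. If $h=0$, then $\mathcal K=\mathbb C$ and the claim is clear. For $h\ge1$, Ax's theorem \cite{Ax} states that $h$ germs which are linearly independent over $\mathbb Q$ modulo constants, together with their exponentials, generate a field of transcendence degree at least $h+1$. Applied to the $\mathrm i\phi_j$, it shows that $\mathcal K(A)$ has transcendence degree at least $h+1$, as required.

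At $\zeta_j$, the derivatives of $f$ are
\[
\partial_\zeta f=Be_j\Big(1+\frac{\mathrm iD|\zeta_j|^2}{(1+|\zeta_j|^2)^2}\Big),\qquad
\partial_{\bar\zeta}f=\frac{\mathrm iBDe_j\zeta_j^2}{(1+|\zeta_j|^2)^2}.
\]
The traces of $Df^{2nn'}$ along $P$ and $Q$ are equal, because the eigenvalues are positive and the exponents agree. This is an identity in $\mathcal K(A)$. By transcendence, one may set $A=0$ in it while keeping $\mathcal K$ fixed. Each derivative matrix then becomes $B\operatorname{diag}(e_j,e_j^{-1})$. With $e_P=\prod_Pe_j$ and $e_Q=\prod_Qe_j$, the identity reads
\[
e_P^{2n'}+e_P^{-2n'}=e_Q^{2n}+e_Q^{-2n}.
\]
Hence $e_P^{2n'}=e_Q^{\pm2n}$, so $n'\sum_P\phi_j\mp n\sum_Q\phi_j$ is constant. Since $D\ne0$,
\[
n'\sum_{P}\frac1{1+A^2\rho_j}\mp n\sum_{Q}\frac1{1+A^2\rho_j}=\text{constant}.
\]
This is an identity between rational functions of the indeterminate $A^2$ over $\mathcal K$. Comparing poles shows that every nonzero $\rho_j$ occurring on $Q$ also occurs on $P$.

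At $A_0$, all points of $Q$ therefore have modulus in the finite set $\Sigma=\{0\}\cup\{|\zeta|:\zeta\in P\}$. By Eq.~\eqref{ikeda}, they also satisfy $|\zeta-A_0|\in B\Sigma$. Circles centered at $0$ and at $A_0\ne0$ meet in at most two points. Thus $Q$ lies in a finite set determined by $P$, and only finitely many such $Q$ exist.
\end{proof}

Theorem~\ref{main} also applies to attractors whose existence is established. On a uniformly hyperbolic attractor, Liv\v{s}ic's theorem shows that rigidity forces all periodic orbits to have the same exponent ratio. A small perturbation near one orbit destroys this equality. A suitably perturbed Plykin attractor is therefore a planar strange attractor whose NNDD collapses. Part (c) applies to it as well, because first returns to a Markov rectangle have exponential tails.

\section{Conclusion}

For a smooth area-contracting diffeomorphism of the plane, the semi-Poisson distribution is not the limiting NNDD of typical chaotic trajectories. Outside the rigid case there is no limiting distribution on $(0,\infty)$ at all, so the conjectured intermediate behavior fails in the limit of long trajectories. The mean of $S_i^2$ then diverges, by Theorem~\ref{main}(a) and the Cauchy--Schwarz inequality, whereas its semi-Poisson value is $3/2$.

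These results do not conflict with the histogram of Ref.~\cite{Sakhr}. Where part (c) applies, the spread of $\log R_i$ grows only like $\sqrt{\log N}$, which leaves room for a good fit at a fixed trajectory length.

Two questions about the standard Ikeda parameters remain. It is not proved here that chaotic trajectories occupy positive area there, or that $A=1$ avoids the countable exceptional set of Theorem~\ref{ik}. The exclusion of the semi-Poisson limit for almost every chaotic trajectory does not depend on either answer. It would be of interest to decide whether an everywhere area-contracting diffeomorphism of the plane can have a rigid SRB measure at all.

\end{document}
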